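\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\half}{[\tfrac12]}

\title{Uniform hyperfiniteness and C$^*$-diagonals of AF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliott and Niu have proved a version of the Connes--Feldman--Weiss theorem that is uniform over a compact family of invariant measures. They assume the small boundary property, and leave open whether amenability alone gives uniform approximation by finite subrelations. We show that it does not. Every countable residually $p$-finite group has a free action on a compact metrizable space that determines the group up to isomorphism under uniform orbit equivalence, and that is uniformly hyperfinite only if the group is locally finite. Neither minimality nor regularity of the ambient C$^*$-algebra restores uniform hyperfiniteness: we construct a simple unital AF algebra with a C$^*$-diagonal for which it fails.
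\end{abstract}

\maketitle

\section{Introduction}

The theorem of Connes, Feldman and Weiss \cite{CFW} says that an amenable measured equivalence relation is an increasing union of finite subrelations, and is generated by one transformation. In particular, the orbit relation of a free ergodic probability measure preserving action of an infinite amenable group retains no information about the group \cite{OW}. A topological dynamical system, or a C$^*$-algebra, comes with a whole simplex of invariant measures or traces. In applications to C$^*$-algebras one needs approximations that hold for all of them at once.

A theory of such approximations has been developed by Elliott and Niu in \cite{EN:actions} and \cite{EN:relations}. Its objects are the regular uniform measure relations, which include the orbit relations of free actions on compact metrizable spaces. Its main results assume the small boundary property, that is, the existence of a basis of open sets whose boundaries are null for all the measures. Under this assumption, amenability is equivalent to uniform hyperfiniteness \cite[Theorem A]{EN:relations}, and every free minimal action of an infinite amenable group is uniformly measure orbit equivalent to an action of $\Z$ \cite{EN:actions}. Moreover, in a simple, separable, unital, nuclear, infinite dimensional C$^*$-algebra with traces, all C$^*$-diagonals with the small boundary property have conjugate uniform tracial completions \cite{EN:relations}.

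Here we ask what remains true without small boundaries. Approximation by finite dimensional algebras is then too much to expect, and its natural replacement is approximation by homogeneous algebras coming from finite subrelations. Whether amenability supplies such approximations for general regular relations is left open in the introduction of \cite{EN:relations}. One may also ask the question in the most favourable C$^*$-algebraic setting, that of a C$^*$-diagonal in a simple AF algebra. We give a negative answer in both cases.

In Theorem \ref{FreeActions} we find, for every countable residually $p$-finite group $G$, a free action whose orbit relation is uniformly hyperfinite only if $G$ is locally finite. This action is also rigid: if a free action of a group $H$ is uniformly measure orbit equivalent to it, then $H\cong G$. Thus, for $G=\Z^2$, both conclusions of the Connes--Feldman--Weiss theorem fail in the uniform setting.

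The closest earlier results concern $G=\Z$. Tsukamoto, Tsutaya and Yoshinaga \cite{TTY} and Shi \cite{Shi} used Borsuk--Ulam theorems to construct free $\Z$-actions without the marker property, and Dranishnikov and Levin \cite{DL} constructed a free isometric $\Z$-action that does not embed in a cubical shift. For $\Z$, finite subrelations are closely tied to Rokhlin towers, so the absence of uniform hyperfiniteness in that case should be regarded as implicit in those papers. Their systems are not minimal, and neither are the ones in Theorem \ref{FreeActions}.

Our main result, Theorem \ref{Main}, carries the obstruction over to a simple C$^*$-algebra. Given $\epsilon>0$, it provides a simple unital AF algebra $A$, a C$^*$-diagonal $D\subseteq A$, and a unitary normalizer $u$ of $D$ such that
\[
\sup_{\tau\in T(A)}\|u-h\|_{2,\tau}\geq 1-\epsilon
\]
whenever $h$ lies in a type I subalgebra of the uniform tracial completion of $A$ that contains $D$. The equivalence relation underlying $D$ is minimal, \'etale and amenable. It follows that the small boundary property cannot be removed from the uniqueness theorem of Elliott and Niu, even for AF algebras (Corollary \ref{Nonconjugate}).

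The obstruction is an Euler class in equivariant stable cohomotopy, which we carry up a tower of finite $p$-groups by means of the Segal conjecture. (The use of the Segal conjecture for Borsuk--Ulam theorems goes back to Bartsch \cite{Bartsch}.) The tower can be chosen so that its limit has the K-theory of a point once $p$ is inverted. We then twist the crossed product by a $2$-cocycle. This leaves the equivalence relation unchanged, but it produces central matrix algebras and enough projections to separate the traces. Simplicity is obtained by adding point evaluations of small trace, a method due to Goodearl \cite{Goodearl} and developed in \cite{Villadsen} and \cite{Dadarlat}. Finally, the classification theorem identifies the resulting algebra as an AF algebra.

Section \ref{Prelim} fixes terminology and recalls the Segal conjecture. The towers of spaces are built in Section \ref{Towers}, and they are applied to free actions in Section \ref{Relations}. Section \ref{AF} is devoted to the AF algebra and its diagonal. In Section \ref{Further} we draw two consequences and point out a case that remains open.

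\section{Preliminary definitions and results}\label{Prelim}

\subsection{\texorpdfstring{C$^*$-diagonals}{C*-diagonals}}
Let $A$ be a separable unital C$^*$-algebra and $D=C(X)$ a unital abelian subalgebra. An element $v\in A$ is a normalizer of $D$ if $vDv^*\cup v^*Dv\subseteq D$. The subalgebra $D$ has the extension property if each of its characters extends to exactly one state of $A$. In that case, by \cite[Corollary 2.7]{ABG}, $D$ is maximal abelian, there is a unique conditional expectation $E\colon A\to D$, and
\begin{equation}\label{Averaging}
E(a)\in\overline{\mathrm{conv}}\{waw^*\mid w\in D\text{ unitary}\}\quad\text{for all }a\in A.
\end{equation}
If, in addition, $E$ is faithful and the normalizers generate $A$, then $D$ is called a C$^*$-diagonal. A C$^*$-diagonal determines an \'etale equivalence relation on $X$, its Weyl relation, and $A$ is a twisted reduced C$^*$-algebra of this relation \cite{Kumjian}. The basic example is $C(Y)\subseteq C(Y)\rtimes_r G$ for a free action of a countable group $G$.

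\begin{lemma}\label{Faithful}
Suppose that $A$ is simple and is generated by normalizers of $D$, and that $D$ has the extension property. Then $D$ is a C$^*$-diagonal.
\end{lemma}

\begin{proof}
Let $I=\{a\in A\mid E(a^*a)=0\}$, a proper closed left ideal. Let $v$ be a normalizer and $\xi$ a character of $D$. The positive functional $a\mapsto \xi(E(v^*av))$ restricts on $D$ to a multiple of a character $\eta$. By the extension property it is a multiple of $\eta\circ E$. Hence $Iv\subseteq I$. So $I$ is a two-sided ideal, and $I=0$.
\end{proof}

\subsection{Uniform hyperfiniteness}
Let $D\subseteq A$ be a C$^*$-diagonal, and assume that the set $T(A)$ of tracial states is non-empty. Set
\[
\|a\|_{2,\tau}:=\tau(a^*a)^{1/2},\qquad \|a\|_u:=\sup_{\tau\in T(A)}\|a\|_{2,\tau}.
\]
The uniform tracial completion $A^u$ is the C$^*$-algebra of bounded $\|\cdot\|_u$-Cauchy sequences in $A$, modulo the $\|\cdot\|_u$-null ones. The sequences from $D$ form a subalgebra $D^u$. We do not distinguish between elements of $A$ and their images in $A^u$, and distances in $A^u$ always refer to $\|\cdot\|_u$.

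By \eqref{Averaging}, $\tau\circ E=\tau$ for every $\tau\in T(A)$. Thus $E$ extends to an expectation $A^u\to D^u$. Let $\pi_\tau$ be the GNS representation of $\tau$, extended to $A^u$, and write $A_\tau=\pi_\tau(A)''$ and $D_\tau=\pi_\tau(D)''$. Then $E$ induces the trace preserving expectation $A_\tau\to D_\tau$. By approximation, \eqref{Averaging} holds for all $a\in A_\tau$, with the closure taken in $\|\cdot\|_{2,\tau}$. In particular, $D_\tau$ is maximal abelian in $A_\tau$.

\begin{defn}\label{UH}
A C$^*$-algebra $N$ with $D\subseteq N\subseteq A^u$ is tracially of type I if $\pi_\tau(N)''$ is of type I for every $\tau\in T(A)$. We say that $D\subseteq A$ is uniformly hyperfinite if for every finite set $\F\subseteq A$ and every $\epsilon>0$ there is such an $N$ with $\dist(a,N)<\epsilon$ for all $a\in\F$.
\end{defn}

Since our results are negative, we have made this condition as weak as we could. Every type I C$^*$-algebra between $D$ and $A^u$ is tracially of type I. So is the algebra of all elements of $A^u$ that are supported, almost everywhere for every trace, on a given Borel subrelation with finite classes. Thus, any uniform approximation by kernels on finite subrelations, such as those considered in \cite{EN:relations}, implies the condition in Definition \ref{UH}. We require neither a bound on the sizes of the classes nor any regularity of the subrelation.

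\subsection{Euler classes in stable cohomotopy}
Fix a prime $p$ and let $P$ be a finite $p$-group. For a finite $P$-CW complex $M$ and a real representation $V$, the equivariant stable cohomotopy group
\[
\pi_P^V(M):=\varinjlim_U\,[S^U\wedge M_+,S^U\wedge S^V]^P
\]
is a finitely generated abelian group. Here $U$ runs over the finite dimensional real representations of $P$. The Euler class $e(V,M)\in\pi_P^V(M)$ is the class of the map $M_+\to S^V$ that sends $M$ to $0$. It vanishes if there is an equivariant map $M\to V\setminus\{0\}$. We will use it for the representation
\[
V_P:=\R^P/\{\text{constant functions}\}.
\]

We need Carlsson's solution of the Segal conjecture in the following form. We denote the $P$-equivariant sphere spectrum by $\Sph$, and the cofibre of $p^s\colon\Sph\to\Sph$ by $\Sph/p^s$.

\begin{thm}[\cite{Carlsson}, see also \cite{AHJM}]\label{Segal}
Let $P$ be a finite $p$-group, $V$ a real representation, and $s\geq 1$. Let $h^*$ be the equivariant cohomology theory represented by $S^V\wedge\Sph/p^s$. Then $h^*(M)\to h^*(M\times EP)$ is an isomorphism for every finite $P$-CW complex $M$.
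\end{thm}

\section{Actions on which every function is constant along some orbit}\label{Towers}

\begin{defn}
Let $P$ be a finite $p$-group. A good $P$-complex is a finite simplicial complex $M$ with a free simplicial action of $P$ such that
\begin{enumerate}
\item $M$ is simply connected and $\pi_2(M)$ is a finite $p$-group, and
\item $e(V_P,M)\notin p^s\pi_P^{V_P}(M)$ for some $s\geq1$.
\end{enumerate}
\end{defn}

A point is a good complex for the trivial group, since its Euler class is $1\in\Z$. Condition (1), like the assertion about K-theory in the next lemma, is included for the sake of Section \ref{AF}.

\begin{lemma}\label{Step}
Let $P\to Q$ be a surjective homomorphism of finite $p$-groups and let $M$ be a good $Q$-complex. Then there are a good $P$-complex $M'$ and a $P$-equivariant map $M'\to M$ that is simplicial and induces zero on $\widetilde K^*(\,\cdot\,)[1/p]$.
\end{lemma}

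\begin{proof}
Choose $s$ such that $e(V_Q,M)$ is not divisible by $p^s$. Let $h^*$ be the theory in Theorem \ref{Segal} for $V=V_P$, and write $\bar e$ for the image of the Euler class in $h^0$ of any $P$-complex.

\emph{Step 1.} Let $P'$ be the kernel of $P\to Q$. It acts trivially on $M$, and $(V_P)^{P'}\cong V_Q$. Restricting maps to $P'$-fixed points gives a homomorphism $\pi_P^{V_P}(M)\to\pi_Q^{V_Q}(M)$ that takes $e(V_P,M)$ to $e(V_Q,M)$. So $e(V_P,M)$ is not divisible by $p^s$, which is to say that $\bar e\neq 0$ in $h^0(M)$. By Theorem \ref{Segal}, $\bar e\neq0$ in $h^0(M\times EP)$.

\emph{Step 2.} Localize the fibration $M\times_PEP\to BP$ fibrewise away from $p$. The result is a fibration $T\to BP$ whose fibre $M[1/p]$ is simply connected. It has a section, because the obstructions lie in the groups $H^{j+1}(P;\pi_j(M)[1/p])=0$. Form the homotopy pullback of this section along $M\times_PEP\to T$, and pass to the associated $P$-fold cover. This gives a free $P$-CW complex $Z$ and an equivariant map $Z\to M\times EP$. As a space, $Z$ is equivalent to the homotopy fibre of $M\to M[1/p]$.

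The long exact sequence shows that the homotopy groups of $Z$ are countable $p$-primary torsion groups. Since $\pi_2(M)[1/p]=0$, it also shows that $Z$ is simply connected. In particular, $\widetilde H_*(Z;\Z[1/p])=0$, and we may take $Z$ to be countable. Since $M[1/p]$ is simply connected and has the mod $p$ homology of a point, the Serre spectral sequence shows that $Z\to M$ is an isomorphism in mod $p$ homology.

\emph{Step 3.} By the last assertion, multiplication by $p^s$ is a non-equivariant equivalence of the suspension spectrum of the cofibre of $Z\to M\times EP$. This spectrum is built from free cells, so the equivalence is an equivariant one. Hence the reduced $h^*$ of the cofibre vanishes, and $\bar e\neq0$ in $h^0(Z)$. The theory $h^*$ takes finite values on finite complexes in each degree, so $h^0(Z)$ is the inverse limit of its values on finite invariant subcomplexes. We thus find a finite connected invariant subcomplex $Z_0\subseteq Z$ on which $\bar e\neq0$.

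\emph{Step 4.} Attach finitely many free orbits of $2$-cells to $Z_0$ to make it simply connected. The map to $Z$ extends over them. The group $\pi_2$ of the new complex is finitely generated, so we may attach finitely many free orbits of $3$-cells to kill the kernel of its map to $\pi_2(Z)$. We obtain a finite free $P$-complex $M'\supseteq Z_0$ with an equivariant map $M'\to Z$. It is simply connected, and $\pi_2(M')$ is a finitely generated subgroup of $\pi_2(Z)$, hence a finite $p$-group. Also, $\bar e\neq0$ on $M'$, because this is so on $Z_0$.

The map $M'\to M$ factors through $Z$, whose suspension spectrum becomes contractible when $p$ is inverted. As $M'$ is finite, the stable homotopy class of this map is annihilated by a power of $p$. It therefore induces zero on $\widetilde K^*(\,\cdot\,)[1/p]$. Finally, replace $M'/P$ by a homotopy equivalent finite simplicial complex, and $M'$ by the corresponding cover. After subdividing $M'$, the map to $M$ has an equivariant simplicial approximation.
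\end{proof}

Let $1=P_0\leftarrow P_1\leftarrow P_2\leftarrow\cdots$ be surjections of finite $p$-groups. By a good tower we mean a sequence $M_0\leftarrow M_1\leftarrow M_2\leftarrow\cdots$ obtained from the point $M_0$ by repeated use of Lemma \ref{Step}. The compact group $P_\infty=\varprojlim P_n$ acts freely on the compact metrizable space $Y=\varprojlim M_n$. By the continuity of K-theory,
\begin{equation}\label{Acyclic}
\widetilde K^*(Y)[1/p]=0.
\end{equation}
Let $\Delta(Y)$ denote the set of $P_\infty$-invariant probability measures on $Y$. These are also the invariant probability measures of any dense subgroup of $P_\infty$. They form a Bauer simplex with extreme boundary $Y/P_\infty$.

\begin{prop}\label{Constant}
Let $Y$ be the limit of a good tower. Let $(f_k)$ be a sequence in $C(Y,\R)$ that is Cauchy for the norm $\sup_{\mu\in\Delta(Y)}\|\cdot\|_{L^2(\mu)}$. Then there is $\mu\in\Delta(Y)$ such that the limit of $(f_k)$ in $L^2(\mu)$ is a constant.
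\end{prop}

\begin{proof}
First let $f\in C(M_n,\R)$, and regard it as a function on $M_m$ for $m\geq n$. The formula $x\mapsto(f(g^{-1}x))_{g\in P_m}$ defines an equivariant map $M_m\to V_{P_m}$. This map has a zero, because $e(V_{P_m},M_m)\neq0$. The zero sets, for $m\geq n$, form an inverse system of non-empty compact sets. Hence $f$ is constant on some $P_\infty$-orbit in $Y$, and this orbit supports a measure in $\Delta(Y)$.

We may assume that each $f_k$ factors through some $M_n$. Let $d_k(\mu)$ be the distance in $L^2(\mu)$ from $f_k$ to the constants. The functions $d_k$ are continuous on the compact set $\Delta(Y)$, they converge uniformly, and each of them has a zero. So their limit has a zero.
\end{proof}

\section{Amenable relations that are not uniformly hyperfinite}\label{Relations}

We state the obstruction in a form that will also apply in the next section.

\begin{prop}\label{Obstruction}
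Let $Y$ be the limit of a good tower and let $G$ be a countable subgroup of $P_\infty$. Let $D=C(X)$ be a C$^*$-diagonal of $A$ such that $Y$ is a closed subset of $X$, and let $t>0$. Suppose that
\begin{enumerate}
\item for each $g\in G$ there is a unitary normalizer $u_g\in A$ of $D$ whose induced homeomorphism of $X$ restricts to $g$ on $Y$, and
\item for each $\mu\in\Delta(Y)$ there is $\tau_\mu\in T(A)$ whose measure on $X$ restricts to $t\mu$ on $Y$.
\end{enumerate}
Let $S\subseteq G$ be a finite set that generates an infinite subgroup. If $N$ is tracially of type I, then
\[
\max_{s\in S}\dist(u_s,N)^2\geq\frac{t}{|S|}.
\]
\end{prop}

\begin{proof}
Take any elements $h_s\in N$, for $s\in S$, and set
\[
a_s=E(u_s^*h_s)\in D^u,\qquad f=\prod_{s\in S}a_s^*a_s.
\]
Represent $f$ by a $\|\cdot\|_u$-Cauchy sequence of self-adjoint elements of $D$. By (2), their restrictions to $Y$ satisfy the hypothesis of Proposition \ref{Constant}. Let $\mu$ be the measure that it provides, and set $\tau=\tau_\mu$. We work in $A_\tau$, and denote by $e\in D_\tau$ the characteristic function of $Y$. Then $e$ commutes with each $u_g$, and $fe=ce$ for some scalar $c\geq0$.

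Let us show that $c=0$. By \eqref{Averaging}, $u_sa_s$ is a $\|\cdot\|_{2,\tau}$-limit of convex combinations of elements $(u_swu_s^*)h_sw^*$, with $w$ a unitary in $D$. These belong to $N$, so $u_sa_s\in\pi_\tau(N)''$. If $c>0$, then each $a_se$ is invertible in $D_\tau e$, whence $u_se\in e\pi_\tau(N)''e$. The algebra $D_\tau e=L^\infty(Y,\mu)$ is maximal abelian in $eA_\tau e$. Together with the unitaries $u_se$, it therefore generates a twisted group measure space algebra of the action of $\langle S\rangle$ on $(Y,\mu)$. This is a free probability measure preserving action of an infinite group, so that algebra is of type II$_1$. It cannot be contained in the finite type I algebra $e\pi_\tau(N)''e$.

Thus $c=0$, and the zero sets of the functions $a_s$ cover $Y$ up to a null set. One of them has trace at least $t/|S|$. For the corresponding $s$,
\[
\|u_s-h_s\|_{2,\tau}^2=\|1-u_s^*h_s\|_{2,\tau}^2\geq\|1-a_s\|_{2,\tau}^2\geq\frac t{|S|}.\qedhere
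\]
\end{proof}

Let a countable group $G$ act freely on a compact metrizable space $Y$. Its orbit relation, equipped with all the invariant probability measures, is a regular uniform measure relation in the sense of \cite[Section 3]{EN:relations}. Following \cite{EN:actions}, call an orbit preserving Borel bijection $T$ admissible if, for each $g\in G$, the characteristic function of $\{y\mid Ty=gy\}$ can be approximated by continuous functions in $L^2(\mu)$, uniformly over the invariant measures $\mu$. Sets that are null for all of these measures are disregarded. A uniform measure orbit equivalence with a free action of a group $H$ carries that action to an action by admissible bijections.

\begin{thm}\label{FreeActions}
Let $G$ be a countable group that is residually a finite $p$-group. Then $G$ has a free action on a compact metrizable space $Y$, admitting invariant probability measures, with the following properties.

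(i) The inclusion $C(Y)\subseteq C(Y)\rtimes_rG$ is uniformly hyperfinite if and only if $G$ is locally finite.

(ii) If a countable group $H$ acts by admissible bijections and has the same orbits as $G$, then $G$ is a quotient of $H$. If the action of $H$ is also free, then $H\cong G$.
\end{thm}

\begin{proof}
Choose a decreasing sequence of normal subgroups of $p$-power index, starting with $G$ and having trivial intersection. Let $P_n$ be the quotients, and let $Y$ be the limit of a good tower for them. Then $G$ is a dense subgroup of $P_\infty$ and acts freely on $Y$.

(i) If $G$ is not locally finite, apply Proposition \ref{Obstruction} with $X=Y$ and $t=1$. If it is, then the subhomogeneous algebras $C(Y)\rtimes F$, for $F\subseteq G$ a finite subgroup, form a directed family with dense union.

(ii) Enumerate the characteristic functions of the sets $\{y\mid hy=gy\}$, for $h\in H$ and $g\in G$, as $\chi_1,\chi_2,\dots$. The function $\sum_i3^{-i}\chi_i$ can be approximated by continuous functions in $L^2(\mu)$, uniformly in $\mu$. By Proposition \ref{Constant}, it is constant almost everywhere for some $\mu\in\Delta(Y)$. Then so is every $\chi_i$. This means that each $h\in H$ agrees $\mu$-almost everywhere with a single element $\varphi(h)\in G$. Since $G$ acts freely, $\varphi$ is a homomorphism. It is surjective because the orbits agree, and it is injective if $H$ acts freely.
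\end{proof}

For $G=\Z^2$ we obtain an amenable regular relation that has no uniform approximation by finite subrelations and is not generated by any one admissible bijection.

\section{\texorpdfstring{A C$^*$-diagonal}{A C*-diagonal} in a simple AF algebra}\label{AF}

In this section $p=2$, and $0<\epsilon<1$ is fixed. We write $\Mat_J$ for the algebra of matrices indexed by a finite set $J$, and $e_{ij}$ for its matrix units.

\subsection{The building blocks}
Let $\Gamma=\Z^2\rtimes\{\pm1\}$ and $W=(\Z/2)^2$. A direct computation shows that
\[
\omega\big((v,\delta),(v',\delta')\big)=\det(v,\delta v'),\qquad c\big((a,b),(a',b')\big)=(-1)^{ba'}
\]
define $2$-cocycles on $\Gamma$ and $W$, with values in $\Z$ and $\{\pm1\}$ respectively.

Given non-trivial finite abelian $2$-groups $\Lambda_1,\dots,\Lambda_n$, set
\[
G_n=\prod_{k=1}^n(\Gamma\times W\times\Lambda_k),\qquad P_n=G_n/(2^n\Z^2)^n.
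\]
Then $P_n$ is a finite $2$-group. Let $M_n$ be a good $P_n$-complex. Call a point of $M_n$ rational if its barycentric coordinates are rational. By an angle function on $M_n$ we mean a continuous $P_n$-invariant function $M_n\to[\frac13,\frac23]$ that takes rational values at rational points. By averaging and rescaling polynomials in the barycentric coordinates, we obtain countably many angle functions whose span is dense in $C(M_n/P_n)$.

Given angle functions $\theta_1,\dots,\theta_n$ on $M_n$, define a $2$-cocycle on $G_n$, with values in the invariant unitaries of $C(M_n)$, by
\[
\sigma_n\big((\gamma_k,w_k,\lambda_k)_k,(\gamma_k',w_k',\lambda_k')_k\big)=\prod_{k=1}^n\exp\big(\pi i\,\theta_k\,\omega(\gamma_k,\gamma_k')\big)\,c(w_k,w_k').
\]
Let $C_n=C(M_n)\rtimes_{\sigma_n}G_n$ be the twisted crossed product. It is generated by $C(M_n)$ and unitaries $u_g$ such that $u_gfu_g^*=g\cdot f$ and $u_gu_{g'}=\sigma_n(g,g')u_{gg'}$. Since $G_n$ is amenable, $C_n$ is nuclear and the canonical expectation $E_n\colon C_n\to C(M_n)$ is faithful.

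Finally, let $J_n$ be a finite set containing $0$. For each $j\in J_n$, let $\Lambda(j)$ be one of the central subgroups $\{1\},\Lambda_1,\dots,\Lambda_n$ of $G_n$, with $\Lambda(0)=\{1\}$. The projections
\[
q_j=\frac1{|\Lambda(j)|}\sum_{\lambda\in\Lambda(j)}u_\lambda
\]
commute with every $u_g$. Define
\begin{align*}
A_n&=\Big\{\sum_{i,j\in J_n}e_{ij}\otimes a_{ij}\ \Big|\ a_{ij}\in q_iC_nq_j\Big\},\\
D_n&=\Big\{\sum_{j\in J_n}e_{jj}\otimes f_jq_j\ \Big|\ f_j\in C(M_n/\Lambda(j))\Big\}.
\end{align*}
Thus $A_n$ is a full corner of $\Mat_{J_n}\otimes C_n$, and the spectrum of $D_n$ is the disjoint union of the spaces $M_n/\Lambda(j)$. For $f\in C(M_n)$ we have $q_jfq_j=f'q_j$, where $f'$ is the average of $f$ over $\Lambda(j)$. If $f\,(\lambda\cdot f)=0$ for all $\lambda\in\Lambda(j)\setminus\{1\}$, then also
\begin{equation}\label{Small}
fq_j\bar f=\frac{|f|^2}{|\Lambda(j)|}.
\end{equation}
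As $\Lambda(j)$ acts freely on $M_n$, this shows that $q_j$ is full in $C_n$.

Call an element $q_iu_gfq_j$ elementary if either $\Lambda(i)=\Lambda(j)$, or $f\,(\lambda\cdot f)=0$ for all $\lambda\neq1$ in $\Lambda(i)\cup\Lambda(j)$. Call an element of $A_n$ monomial if it has at most one non-zero entry in each row and each column, and all its entries are elementary. For scalar matrices, monomial refers to the first condition only.

\begin{lemma}\label{Monomial}
(i) The monomial elements normalize $D_n$, and their span is dense in $A_n$.

(ii) For every finite set $\F\subseteq A_n$ there are a finite set $Z$ and a unital $*$-homomorphism $\rho\colon A_n\to\Mat_Z$ such that $\|\rho(a)\|\geq\|a\|/2$ for $a\in\F$, $\rho(D_n)$ consists of diagonal matrices, and $\rho$ takes monomial elements to monomial matrices.
\end{lemma}

\begin{proof}
(i) For the first assertion it is enough to consider $v=e_{ij}\otimes q_iu_gfq_j$ with an elementary entry. If $\Lambda(i)=\Lambda(j)$, this entry equals $u_gf'q_j$ with $f'$ invariant under $\Lambda(j)$, and $v$ is clearly a normalizer. Otherwise, for $d\in D_n$, equation \eqref{Small} shows that $vdv^*$ lies in $e_{ii}\otimes q_iC(M_n)q_i\subseteq D_n$. In the same way, $v^*dv\in D_n$. Density follows by a partition of unity, since $P_n$ acts freely.

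(ii) Let $x\in M_n$ be a rational point. Let $m$ be a multiple of $2^n$ such that $m\theta_k(x)\in2\Z$ for all $k$. Then the scalar cocycle $\sigma_n(\cdot,\cdot)(x)$ factors through the finite group $Q=G_n/(m\Z^2)^n$. We get a representation $\pi$ of $C_n$ on $\ell^2(Q)$ by setting
\[
\pi(f)\delta_h=f(hx)\delta_h,\qquad\pi(u_g)\delta_h=\sigma_n(g,h)(x)\,\delta_{gh}.
\]
As $m\to\infty$ through such multiples, $\langle\pi(a)\delta_1,\delta_1\rangle\to E_n(a)(x)$ for every $a\in C_n$. The rational points are dense and $E_n$ is faithful, so these representations separate the elements of $C_n$. Hence the corresponding representations of $A_n$, on the spaces $\bigoplus_j\pi(q_j)\ell^2(Q)$, separate the elements of $A_n$. A finite direct sum $\rho$ of them satisfies the norm condition.

As a basis of $\pi(q_j)\ell^2(Q)$, take the normalized characteristic functions of the cosets of $\Lambda(j)$. Then $D_n$ acts diagonally. If $\Lambda(i)=\Lambda(j)$, an elementary element $q_iu_gfq_j$ permutes the basis vectors up to scalars. Otherwise, $h\mapsto f(hx)$ is non-zero on at most one point of each coset of $\Lambda(j)$, and likewise for $\Lambda(i)$. So the matrix of $q_iu_gfq_j$ again has at most one non-zero entry in each column and each row.
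\end{proof}

\subsection{The inductive limit}
We now choose the data inductively. At stage $0$, the group $G_0$ is trivial, $M_0$ is a point, $J_0=\{0\}$, and $A_0=\C$. Having defined stage $n$, we make the following choices, in this order.
\begin{enumerate}
\item[(a)] Choose a finite set $\F_n\subseteq A_n$, and a representation $\rho_n\colon A_n\to\Mat_{Z_n}$ for it as in Lemma \ref{Monomial} (ii).
\item[(b)] Choose $\Lambda_{n+1}$ so large that $|Z_n|/|\Lambda_{n+1}|\leq2^{-n-1}\epsilon$. Set $J_{n+1}=J_n\sqcup Z_n$, with $\Lambda(j)=\Lambda_{n+1}$ for $j\in Z_n$.
\item[(c)] Choose an angle function $\theta_{n+1}$ on $M_n$.
\item[(d)] Obtain $M_{n+1}\to M_n$ from Lemma \ref{Step}, applied to the surjection $P_{n+1}\to P_n$ induced by the projection $G_{n+1}\to G_n$.
\end{enumerate}
A simplicial map preserves rational points, so $\theta_1,\dots,\theta_{n+1}$ pull back to angle functions on $M_{n+1}$. We use these to define $\sigma_{n+1}$. The map $M_{n+1}\to M_n$ and the inclusion $G_n\subseteq G_{n+1}$ then induce a unital $*$-homomorphism $\iota_n\colon C_n\to C_{n+1}$. Write $q^{(n+1)}$ for the common value of $q_j$, $j\in Z_n$, and define
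\[
\phi_n\colon A_n\to A_{n+1},\qquad\phi_n(a)=(\mathrm{id}\otimes\iota_n)(a)\oplus\big(\rho_n(a)\otimes q^{(n+1)}\big).
\]
This is a unital $*$-homomorphism. It maps $D_n$ into $D_{n+1}$ and monomial elements to monomial elements. Set
\[
A=\varinjlim A_n,\quad D=\varinjlim D_n,\quad C=\varinjlim C_n,\quad G=\bigcup_nG_n,\quad Y=\varprojlim M_n.
\]
A non-trivial element of $G$ has non-trivial image in $P_n$ for large $n$. So $G$ is a dense subgroup of $P_\infty$.

By the usual diagonal enumeration in (a) and (c), we arrange that the images of the sets $\F_n$ have dense union in $A$, and that the functions $\theta_k$ have dense span in $C(Y/P_\infty)$.

\begin{prop}\label{Structure}
The algebra $A$ is simple, separable, unital and nuclear, and $A\cong A\otimes\Mat_{2^\infty}$. The subalgebra $D$ is a C$^*$-diagonal of $A$.
\end{prop}

\begin{proof}
It is clear that $A$ is separable, unital and nuclear. Let $\pi$ be a unital representation of $A$. Since $q^{(n+1)}$ is full in $C_{n+1}$, $\pi$ does not vanish on the matrix algebra $\Mat_{Z_n}\otimes q^{(n+1)}\subseteq A_{n+1}$. Hence $\|\pi(a)\|\geq\|\rho_n(a)\|\geq\|a\|/2$ for $a\in\F_n$. By density, $\pi$ is injective. So $A$ is simple.

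The unitaries $u_w$, for $w$ in the last copy of $W$ in $G_{n+1}$, generate a unital copy of $\Mat_2$ in $C_{n+1}$. It commutes with $\iota_n(C_n)$ and with all the $q_j$. Thus $b\mapsto\sum_je_{jj}\otimes bq_j$ is a unital embedding of $\Mat_2$ in $A_{n+1}$ that commutes with $\phi_n(A_n)$. Combining these embeddings for all large $n$, we get approximately central unital embeddings of $\Mat_{2^\infty}$ in $A$. This implies that $A\cong A\otimes\Mat_{2^\infty}$ (see \cite[Section 2]{TomsWinter}).

By Lemma \ref{Monomial} (i), the images of the monomial elements normalize $D$ and generate $A$. In view of Lemma \ref{Faithful}, it remains to check the extension property. Let $\xi$ be a character of $D$ and $\psi$ a state extending it. Then $\psi(dad')=\xi(d)\psi(a)\xi(d')$ for $d,d'\in D$. On $D_n$, the character $\xi$ is evaluation at a point $x_n\in M_n/\Lambda(j_n)$, for some $j_n\in J_n$. For each $n$, either $j_{n+1}\in Z_n$ or $j_{n+1}=j_n$.

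\emph{Case 1.} Suppose that $j_{n+1}\in Z_n$ for infinitely many $n$. For such an $n$ and $j=j_{n+1}$, compressing by $e_{jj}\otimes q_j$ gives $\psi(a)=\rho_n(a)_{jj}$ for all $a\in A_n$. So $\psi$ is determined by $\xi$.

\emph{Case 2.} Suppose that $j_n=j$ for all large $n$. For such $n$, the restriction of $\psi$ to $A_n$ is determined by its values on the elements $a=e_{jj}\otimes u_gfq_j$, with $f\in C(M_n/\Lambda(j))$. If $g\in\Lambda(j)$, then $a\in D_n$. Otherwise, choose $m\geq n$ such that the image of $g$ in $P_m$ is not in $\Lambda(j)$. Then $gx_m\neq x_m$. So there is $f'\in C(M_m/\Lambda(j))$ with $f'(x_m)=1$ and $f'\,(g\cdot f')=0$. The element $d=e_{jj}\otimes f'q_j\in D_m$ satisfies $\xi(d)=1$ and $dad=0$. Hence $\psi(a)=0$, and again $\psi$ is determined by $\xi$.
\end{proof}

\subsection{Traces}
Set
\[
r_n=\sum_{j\in J_n}\frac1{|\Lambda(j)|}=1+\sum_{k<n}\frac{|Z_k|}{|\Lambda_{k+1}|},\qquad r=\lim_nr_n\leq1+\epsilon.
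\]
For $\mu\in\Delta(Y)$, the formula $T_n^\mu(a)=\sum_j\int_YE_n(a_{jj})\,d\mu$ defines a positive trace of norm $r_n$ on $A_n$. We have
\begin{equation}\label{TraceStep}
T_{n+1}^\mu(\phi_n(a))=T_n^\mu(a)+\frac{\Tr(\rho_n(a))}{|\Lambda_{n+1}|}.
\end{equation}
It follows that the traces $T_n^\mu/r$ converge to a tracial state $\tau_\mu$ on $A$, with
\begin{equation}\label{TraceError}
|r\tau_\mu(a)-T_n^\mu(a)|\leq(r-r_n)\|a\|\quad\text{for }a\in A_n.
\end{equation}
The last term in \eqref{TraceStep} does not depend on $\mu$. Therefore
\begin{equation}\label{TraceDifference}
r\big(\tau_\mu(a)-\tau_\nu(a)\big)=T_n^\mu(a)-T_n^\nu(a)\quad\text{for }a\in A_n\text{ and }\mu,\nu\in\Delta(Y).
\end{equation}

\begin{lemma}\label{Traces}
The map $\mu\mapsto\tau_\mu$ is an affine homeomorphism from $\Delta(Y)$ onto $T(A)$. The projections of $A$ separate its traces.
\end{lemma}

\begin{proof}
The map is affine and continuous by \eqref{TraceError}. Let $\tau\in T(A)$, and define a trace on $C_n$ by $t_n(b)=\tau(e_{00}\otimes b)$. Then $\tau(a)=\sum_jt_n(a_{jj})$ for $a\in A_n$. If $g$ has non-trivial image in $P_n$, then it has no fixed points in $M_n$, and a partition of unity gives $t_n(u_gf)=0$. In particular, $t_n(q_j)=t_n(1)/|\Lambda(j)|$, so that $t_n(1)=1/r_n$. It follows that
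\begin{equation}\label{Recursion}
t_n(b)-t_{n+1}(\iota_n(b))=\frac{\Tr(\rho_n(e_{00}\otimes b))}{r_{n+1}|\Lambda_{n+1}|}.
\end{equation}
The right side is a positive functional of norm $1/r_n-1/r_{n+1}$, and it does not depend on $\tau$. Hence the $t_n$ converge to a trace $t$ on $C$ of norm $1/r$, and $t$ determines $\tau$. Now $t(u_gf)=0$ for all $g\neq1$, and the restriction of $rt$ to $C(Y)$ is an invariant probability measure $\mu$. By \eqref{TraceError}, $\tau_\mu$ gives rise to the same trace $t$. So $\tau=\tau_\mu$.

The generators of the $k$th copy of $\Z^2$ give unitaries $U,V\in C_k$ with $UV=e^{2\pi i\theta_k}VU$, where $\theta_k$ is central. For a scalar $\theta$ in place of $\theta_k$, Rieffel \cite{Rieffel} constructs a projection of the form
\[
V^*g_\theta(U)+f_\theta(U)+g_\theta(U)V,
\]
where $f_\theta$ and $g_\theta$ are real functions on the circle and $f_\theta$ has integral $\theta$. For $\theta\in[\frac13,\frac23]$ we may take $f_\theta$ to be a trapezoid whose sides have width $\frac14$. Then $f_\theta$ and $g_\theta$ depend continuously on $\theta$. Substituting $\theta_k$ for $\theta$, we get a projection $p_k\in C_k$ with $E_k(p_k)=\theta_k$. If $\tau_\mu$ and $\tau_\nu$ agree on all the projections $e_{00}\otimes p_k$, then $\int\theta_k\,d\mu=\int\theta_k\,d\nu$ for all $k$, by \eqref{TraceDifference}. Hence $\mu=\nu$. This proves both injectivity and the last assertion.
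\end{proof}

\subsection{K-theory}

\begin{lemma}\label{KC}
We have $K_1(C)\half=0$, and $K_0(C)\half$ is torsion free.
\end{lemma}

\begin{proof}
The algebra $C$ is the inductive limit of the algebras $C(Y)\rtimes_{\sigma_n}G_n$. So it suffices to prove the assertions for $B=C(Y)\rtimes_{\sigma_n}G_n$, with $n\geq1$ fixed. Write $G_n=L\rtimes F$, where $L=\Z^{2n}$ and $F=\prod_{k=1}^n(\{\pm1\}\times W\times\Lambda_k)$. Let $R=C(Y)\rtimes_{\sigma_n}L\subseteq B$. The cocycle is scalar on $F$, so $\alpha_s=\mathrm{Ad}\,u_s$ defines an action of $F$ on $R$. Let $s_0\in F$ be the product of the $n$ elements $-1$. Then $\alpha_{s_0}(u_v)=u_{-v}$ for $v\in L$.

\emph{Step 1.} We claim that $K_*(R)\half$ is torsion free, and that $\alpha_{s_0}$ acts by $-1$ on $K_1(R)\half$. Form the twisted crossed product $\widetilde R$ of $C([0,1]\times Y)$ by $L$, in which $\theta_k$ is replaced by $(t,y)\mapsto t\theta_k(y)$. Evaluation at $1$ and at $0$, and the inclusion of the constants in $C(Y)$, give $*$-homomorphisms
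\[
R\longleftarrow\widetilde R\longrightarrow C(Y)\rtimes L\longleftarrow C^*(L).
\]
They intertwine the automorphisms induced by $s_0$. Each is obtained from a map of commutative algebras by taking $2n$ successive crossed products by $\Z$. The maps of commutative algebras are isomorphisms on $K_*(\,\cdot\,)\half$, the last one by \eqref{Acyclic}. By the Pimsner--Voiculescu exact sequence \cite{PV} and the five lemma, so are the three displayed maps. Now $K_*(C^*(L))$ is the exterior algebra of $L$, on whose odd part $s_0$ acts by $-1$. This proves the claim.

\emph{Step 2.} As a right Hilbert $R$-module, $B$ is free with basis $(u_s)_{s\in F}$. Left multiplication thus induces a map $\mathrm{res}\colon K_*(B)\to K_*(R)$. Right multiplication by $u_s$ commutes with left multiplication, and twists the $R$-module structure by $\alpha_s^{-1}$. Hence the range of $\mathrm{res}$ is fixed by each $\alpha_s$. By Step 1, it only remains to show that $\mathrm{res}$ becomes injective when $2$ is inverted.

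The composition of $\mathrm{res}$ with the map induced by $R\subseteq B$ is given by the $B$-bimodule $B\otimes_RB$. Via $u_s\otimes b\mapsto u_sb\otimes\delta_s$, this is the Hilbert module $B\otimes\ell^2(F)$, on which $au_t$ (for $a\in R$ and $t\in F$) acts on the left by $b\otimes\delta_s\mapsto au_tb\otimes\delta_{ts}$.

Let $\mathcal O=C(M_n/P_n)$ and $\mathcal E=C(M_n/L)$. They map into the centres of $B$ and $R$ respectively. Since $F$ acts freely on $M_n/L$, the $\mathcal O$-module $\mathcal E$ is the module of sections of a vector bundle of rank $|F|$. Give it the inner product $\langle z,z'\rangle=\sum_s\alpha_s(\bar zz')$. Then
\[
\mathcal E\otimes_{\mathcal O}B\to B\otimes\ell^2(F),\qquad z\otimes b\mapsto\sum_{s\in F}\alpha_s(z)b\otimes\delta_s
\]
is an isometric map of $B$-bimodules, where $B$ acts on the second factor of the domain. It is also surjective. Indeed, by freeness there are $z_1,\dots,z_m\in\mathcal E$ such that $\sum_i\alpha_s(z_i)z_i$ is $1$ for $s=1$ and $0$ otherwise, and $\sum_iz_i\otimes z_i$ is mapped to the generator $1\otimes\delta_1$.

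Thus the composition above is multiplication by $[\mathcal E]\in K^0(M_n/P_n)$. As $M_n/P_n$ is a finite complex, $[\mathcal E]-|F|$ is nilpotent. Since $|F|$ is a power of $2$, the composition is invertible on $K_*(B)\half$.
\end{proof}

\begin{prop}\label{IsAF}
The algebra $A$ is an AF algebra.
\end{prop}

\begin{proof}
Identify $K_*(A_n)$ with $K_*(C_n)$. The maps $(\phi_n)_*$ and $(\iota_n)_*$ differ by a map that factors through $K_*(\Mat_{Z_n})$. So they agree on $K_1$ and on the torsion subgroup of $K_0$. Hence $K_1(A)\cong K_1(C)$, and $K_0(A)$ and $K_0(C)$ have isomorphic torsion subgroups. Since $A\cong A\otimes\Mat_{2^\infty}$, multiplication by $2$ is invertible on $K_*(A)$. By Lemma \ref{KC}, $K_1(A)=0$ and $K_0(A)$ is torsion free.

The image of $K_0(A)$ in $\mathrm{Aff}(T(A))$ is a $\Z\half$-module, so its closure is a real subspace. It contains $1$, and it separates points by Lemma \ref{Traces}. By the Hahn--Banach theorem it is dense. Since $A$ is simple and absorbs a UHF algebra, it has strict comparison \cite{Rordam}, and its quasitraces are traces by exactness \cite{Haagerup}. So a non-zero element of $K_0(A)$ is positive exactly when it is strictly positive on $T(A)$.

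A countable torsion free group that is ordered in this way, by a map with dense range into the affine functions on a Choquet simplex, is a simple dimension group with that simplex as its state space. It is therefore the $K_0$-group of a simple AF algebra \cite{EHS}. Thus $A$ has the Elliott invariant of a simple, unital, infinite dimensional AF algebra.

Being separable and nuclear with a Cartan subalgebra, $A$ satisfies the UCT \cite{BarlakLi}. Simple, separable, unital, nuclear, $\mathcal Z$-stable C$^*$-algebras that satisfy the UCT are determined up to isomorphism by their Elliott invariants (see \cite{CGSTW} and the references given there). Hence $A$ is AF.
\end{proof}

\begin{thm}\label{Main}
Let $0<\epsilon<1$. There exist a simple unital AF algebra $A$, whose traces form a Bauer simplex, a C$^*$-diagonal $D\subseteq A$, and a unitary normalizer $u\in A$ of $D$, such that
\[
\dist(u,N)\geq1-\epsilon
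\]
for every C$^*$-algebra $N$ with $D\subseteq N\subseteq A^u$ that is tracially of type I. In particular, $D\subseteq A$ is not uniformly hyperfinite.
\end{thm}

\begin{proof}
Take $A$ and $D=C(X)$ as constructed above. In view of Propositions \ref{Structure} and \ref{IsAF} and Lemma \ref{Traces}, it remains to verify the hypotheses of Proposition \ref{Obstruction}.

The projections $e_n=e_{00}\otimes1\in D_n$ decrease in $D$, and $e_nD_n=C(M_n)$. The intersection of the corresponding clopen subsets of $X$ is $\varprojlim M_n=Y$. For $g\in G_n$, the unitary $\sum_je_{jj}\otimes u_gq_j\in A_n$ is monomial, so it normalizes $D$. For every $m\geq n$ it commutes with $e_m$, and implements $g$ on $e_mD_m=C(M_m)$. This gives hypothesis (1).

For $d\in D_n$ and $\mu\in\Delta(Y)$, the estimate \eqref{TraceError} gives
\[
\lim_{m\to\infty}\tau_\mu(de_m)=\frac1r\int_Yd|_Y\,d\mu.
\]
This is hypothesis (2), with $t=1/r$. Now apply Proposition \ref{Obstruction} to a set $S$ consisting of one element of infinite order, and note that $r^{-1/2}\geq(1+\epsilon)^{-1/2}\geq1-\epsilon$.
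\end{proof}

\section{Further remarks}\label{Further}

Let $A$, $D=C(X)$, $Y$ and $r$ be as in the previous section. We will use the following observation. If $p_1,\dots,p_m\in D^u$ are projections with sum $1$, then for some $\mu\in\Delta(Y)$ one of them equals $1$ almost everywhere on $(Y,\mu)$. This follows by applying Proposition \ref{Constant} to a sequence representing $\sum_ii\,p_i$.

\subsection{The small boundary property}

\begin{cor}
The space $X$ does not have the small boundary property with respect to the measures induced by $T(A)$.
\end{cor}

\begin{proof}
Suppose that it does, and fix $g\neq1$ in $G$. Then there are disjoint open sets $U_1,\dots,U_m$ with null boundaries that cover $X$ up to a null set, and such that each $U_i\cap Y$ is disjoint from its translate by $g$. By Dini's theorem, their characteristic functions belong to $D^u$. So some $U_i\cap Y$ has full measure for some $\mu\in\Delta(Y)$. This is impossible, since $\mu$ is invariant under $g$.
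\end{proof}

\subsection{Non-conjugate completed diagonals}

\begin{cor}\label{Nonconjugate}
The AF algebra $A$ has infinitely many C$^*$-diagonals, no two of which have completions that are conjugate by a $\|\cdot\|_u$-preserving automorphism of $A^u$.
\end{cor}

\begin{proof}
For a C$^*$-diagonal $D'\subseteq A$, let $\beta(D')$ be the infimum of $\max_i\|p_i\|_u^2$ over all finite families of projections in $(D')^u$ with sum $1$. This number is invariant under the conjugacies in question.

For $k\geq0$, let $D^{(k)}\subseteq A$ be the image of $D\otimes\C^{2^k}$ under an isomorphism $A\otimes\Mat_{2^k}\cong A$. The diagonal matrix units show that $\beta(D^{(k)})\leq2^{-k}$. The observation above, applied to the first diagonal entries of the $p_i$, shows that $\beta(D^{(k)})\geq2^{-k}/r$. Since $r<2$, the numbers $\beta(D^{(k)})$ are distinct.
\end{proof}

\subsection{Free minimal actions}
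The relations in Theorem \ref{FreeActions} come from free actions, but they are not minimal. The relation in Theorem \ref{Main} is minimal, but it is not given by a free group action, and we do not claim that it is regular in the sense of \cite{EN:relations}. Our results therefore do not decide whether every free minimal action of an amenable group is uniformly hyperfinite, or has the uniform Rokhlin property.

\end{document}
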